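\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,proof}
\usepackage[round]{natbib}

\newcommand{\iSL}{{\sf iSL}_\Box}
\newcommand{\GSL}{{\sf G3iSL}_\Box}
\newcommand{\GGL}{{\sf G3iGL}_\Box}
\newcommand{\RSL}{\mathcal{R}_{\rm SL}}
\newcommand{\RGL}{\mathcal{R}_{\rm GL}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\phi}{\varphi}
\renewcommand{\qedsymbol}{$\dashv$}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of Cut-Elimination for\\ Intuitionistic Strong L\"ob Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper gives a short syntactic proof of van der Giessen and Iemhoff's cut-elimination theorem for $\GSL$, a sequent calculus for intuitionistic strong L\"ob logic. Gentzen's double induction is placed inside an induction on the number of boxed subformulas that are missing from the antecedent. The only preparation consists of the derivability of identity sequents and one monotonicity lemma, which covers weakening, contraction and left inversion at once. Neither the width of a cut nor a terminating proof search is needed. The argument also applies to the calculus $\GGL$ for intuitionistic G\"odel-L\"ob logic.
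\end{abstract}

\section{Introduction}

One of the reasons to study modal logic on an intuitionistic base is that it describes provability in constructive arithmetic. The logics that arise in this way contain L\"ob's Principle, and their proof theory inherits a difficulty from the classical provability logic ${\sf GL}$. The modal rule repeats the succedent of its conclusion in the antecedent of its premise, and because of this the usual induction on the cutformula and the heights of the derivations fails.

The logic considered here is $\iSL$, which is obtained from the intuitionistic version of ${\sf K}$, with $\Box$ as its only modality, by adding the Strong L\"ob Principle
\[
 {\rm (SL)}\quad (\Box\phi\to\phi)\to\phi .
\]
It is the provability logic of an extension of Heyting Arithmetic \citep{VZ19}. \citet[Theorem~1]{GI20} introduced the calculus $\GSL$ for this logic and proved syntactically that it admits the cut rule. Their proof adapts the method of \citet{Val83} and \citet{GR12}. It locates critical inferences inside a derivation and counts them to obtain the width of a cut. The width is then lowered by rebuilding the derivation, with the help of two special weakening transformations and four new cuts.

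In this paper the same theorem is proved by looking only at the last inferences above a cut (Section~\ref{seccut}). The main induction parameter is the number of boxed subformulas that do not occur in the context of the cut. The usual propositional reductions do not increase this number. When the right premise is obtained by the modal rule, either the conclusion of the cut is an identity sequent, or the context gains a new boxed formula and the induction hypothesis covers every cut that is needed. The structural properties of the calculus come from a single lemma (Section~\ref{seclogics}). The proof is constructive and relies on no result from the literature.

The closest earlier work is that of \citet{Bri16} and \citet{GRS21} on ${\sf GL}$, in which cuts are measured by the maximal height of a terminating proof search. The two cuts in our modal case, and the idea of measuring a cut by its conclusion, come from there. \citet{SGGI23} carried this method over to $\iSL$. Since proof search in $\GSL$ can loop, they work with a different calculus, ${\sf G4iSLt}$, which has five left implication rules. Their proof needs a termination theorem, an unboxing lemma and a series of inversion lemmas leading to contraction. What we observe is that termination can be dispensed with: it is enough to have a number that drops at the modal rule and does not grow at the other rules. Counting boxed formulas for the purpose of termination is itself a known device, used by \citet{Bil06} and, for ${\sf G4iSL}_\Box$, by \citet{GI20}. The closure operator in our monotonicity lemma is taken from the work of \citet{FF17,FF24} on proof search, and the propositional reductions are the standard ones \citep{TS00}.

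Other syntactic approaches to classical provability logics add a separate procedure that removes the repeated formula from a derivation \citep{Bor83,Kus20,MK24}, or translate derivations into a non-wellfounded calculus and back \citep{SS26}. No such intermediate stage occurs below.

\section{Logics and calculi}\label{seclogics}

Formulas are built from atoms $p,q,\dots$ and the constant $\bot$ by means of $\wedge,\vee,\to$ and $\Box$. Those of the form $\Box\phi$ are \emph{boxed}. The \emph{degree} $d(\phi)$ is the number of symbols in $\phi$. In a sequent $\Gamma\seq\Delta$ both sides are finite multisets of formulas, and $\Delta$ has at most one element. Commas denote multiset union. We write $\Box\Gamma$ for the result of prefixing $\Box$ to each member of $\Gamma$, and $\boxdot\Gamma$ for $\Gamma,\Box\Gamma$.

\subsection{The calculus}

Figure~\ref{figcalculus} shows $\GSL$ as defined by \citet{GI20}. We call ${\it At}$ and $L\bot$ the \emph{axioms}, $L\wedge,L\vee,L{\to}$ the \emph{left rules}, and $R\wedge,R\vee,R{\to}$ the \emph{right rules}. The left and right rules together are the \emph{nonmodal rules}. The \emph{principal} formula of a left rule is the occurrence displayed in its conclusion. Unless stated otherwise, derivations are in $\GSL$ and hence cutfree. The \emph{height} $h(\D)$ of a derivation $\D$ is the number of sequents on a longest branch. We write $\vdash S$ if $S$ is derivable, and $\vdash^n S$ if it has a derivation of height at most $n$.

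\begin{figure}[t]
\[
\begin{array}{cc}
 \Gamma,p\seq p\quad {\it At} & \Gamma,\bot\seq\Delta\quad L\bot\\[2.5ex]
 \infer[R\wedge]{\Gamma\seq\alpha\wedge\beta}{\Gamma\seq\alpha & \Gamma\seq\beta} &
 \infer[L\wedge]{\Gamma,\alpha\wedge\beta\seq\Delta}{\Gamma,\alpha,\beta\seq\Delta}\\[2.5ex]
 \infer[R\vee\ (i=0,1)]{\Gamma\seq\alpha_0\vee\alpha_1}{\Gamma\seq\alpha_i} &
 \infer[L\vee]{\Gamma,\alpha\vee\beta\seq\Delta}{\Gamma,\alpha\seq\Delta & \Gamma,\beta\seq\Delta}\\[2.5ex]
 \infer[R{\to}]{\Gamma\seq\alpha\to\beta}{\Gamma,\alpha\seq\beta} &
 \infer[L{\to}]{\Gamma,\alpha\to\beta\seq\Delta}{\Gamma,\alpha\to\beta\seq\alpha & \Gamma,\beta\seq\Delta}\\[2.5ex]
 \multicolumn{2}{c}{\infer[\RSL]{\Box\Sigma,\Pi,\Box\Gamma\seq\Box\chi}{\Pi,\boxdot\Gamma,\Box\chi\seq\chi}}
\end{array}
\]
\caption{The calculus $\GSL$. In $\RSL$ no member of $\Pi$ is boxed.}
\label{figcalculus}
\end{figure}

Let $\Gamma^+$ be the result of adding to $\Gamma$ one copy of $\alpha$ for each member $\Box\alpha$ of $\Gamma$. We use two properties of the modal rule.
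\begin{itemize}
\item[(M1)] One may infer $\Gamma\seq\Box\chi$ from $\Gamma^+,\Box\chi\seq\chi$. This is $\RSL$ with $\Sigma$ empty.
\item[(M2)] Every modal inference has a conclusion $\Gamma\seq\Box\chi$ and a premise $\Lambda\seq\chi$, where $\Lambda$ is a submultiset of $\Gamma^+,\Box\chi$.
\end{itemize}

\subsection{Structural rules}

The \emph{closure} $\Cl(\Gamma)$ is the least set that contains the members of $\Gamma$ and that contains
\begin{itemize}
\item $\alpha\wedge\beta$ if it contains both $\alpha$ and $\beta$,
\item $\alpha\vee\beta$ if it contains $\alpha$ or $\beta$,
\item $\alpha\to\beta$ if it contains $\beta$.
\end{itemize}
Write $\Gamma\preceq\Gamma'$ if every member of $\Gamma$ belongs to $\Cl(\Gamma')$, or equivalently, if $\Cl(\Gamma)\subseteq\Cl(\Gamma')$. This relation is transitive, it holds whenever all members of $\Gamma$ occur in $\Gamma'$, and it is preserved when the same formulas are added on both sides. Two further facts can be read off from the three clauses.
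\begin{itemize}
\item[(C1)] If $\Gamma\preceq\Gamma'$, then each member of $\Gamma$ that is an atom, $\bot$ or a boxed formula occurs in $\Gamma'$, since no clause produces such a formula. Hence also $\Gamma^+\preceq(\Gamma')^+$.
\item[(C2)] If a nonmodal inference has conclusion $\Gamma\seq\Delta$ and a premise $\Gamma'\seq\Delta'$, then $\Gamma\preceq\Gamma'$.
\end{itemize}

\begin{lemma}[Monotonicity]\label{lemmono}
If $\Gamma\preceq\Gamma'$ and $\vdash^n\Gamma\seq\Delta$, then $\vdash^n\Gamma'\seq\Delta$.
\end{lemma}

\begin{proof}
By induction on $n$. If $\Gamma\seq\Delta$ is an axiom, then so is $\Gamma'\seq\Delta$, by (C1). If the last inference is by a right rule, replace $\Gamma$ by $\Gamma'$ in its premises, using the induction hypothesis, and apply the rule again. If it is modal, with premise $\Lambda\seq\chi$, then $\Lambda\preceq(\Gamma')^+,\Box\chi$ by (M2) and (C1), so the induction hypothesis and (M1) apply.

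Suppose it is by a left rule, with $\Gamma=\Gamma_0,\pi$, principal formula $\pi$ and premises $\Gamma_0,\Lambda_i\seq\Delta_i$. If $\pi$ occurs in $\Gamma'$, write $\Gamma'=\Gamma_0',\pi$. The same rule infers $\Gamma'\seq\Delta$ from the sequents $\Gamma_0',\Lambda_i\seq\Delta_i$. By (C2) we have $\Gamma_0\preceq\Gamma'\preceq\Gamma_0',\Lambda_i$, hence $\Gamma_0,\Lambda_i\preceq\Gamma_0',\Lambda_i$, and the induction hypothesis derives these sequents with height at most $n-1$.

If $\pi$ does not occur in $\Gamma'$, it belongs to $\Cl(\Gamma')$ by the clause for its main connective. That clause says that $\Lambda_i\preceq\Gamma'$ for the premise of $L\wedge$, for one of the premises of $L\vee$, or for the right premise of $L{\to}$, respectively. This premise has succedent $\Delta$, and $\Gamma_0,\Lambda_i\preceq\Gamma'$. So the induction hypothesis gives $\vdash^{n-1}\Gamma'\seq\Delta$.
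\end{proof}

In particular, weakening and contraction on the left are height-preserving admissible. Weakening and (M2) give:
\begin{equation}\label{eqmodal}
 \text{if a derivation of $\Gamma\seq\Box\chi$ ends with the modal rule, then $\vdash\Gamma^+,\Box\chi\seq\chi$.}
\end{equation}

\begin{lemma}[Identity]\label{lemid}
$\vdash\Gamma,\phi\seq\phi$ for all $\Gamma$ and $\phi$.
\end{lemma}

\begin{proof}
By induction on $\phi$. For atoms and $\bot$ the sequent is an axiom. For $\alpha\wedge\beta$, apply $R\wedge$ and $L\wedge$ to $\Gamma,\alpha,\beta\seq\alpha$ and $\Gamma,\alpha,\beta\seq\beta$. For $\alpha\vee\beta$, apply $R\vee$ and $L\vee$ to $\Gamma,\alpha\seq\alpha$ and $\Gamma,\beta\seq\beta$. For $\alpha\to\beta$, apply $L{\to}$ and $R{\to}$ to $\Gamma,\alpha,\alpha\to\beta\seq\alpha$ and $\Gamma,\alpha,\beta\seq\beta$. For $\Box\alpha$, use (M1) and the fact that $\alpha$ occurs in $(\Gamma,\Box\alpha)^+$.
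\end{proof}

\section{Cut-elimination}\label{seccut}

\begin{theorem}[Cut-elimination]\label{thmcut}
The following rule is admissible in $\GSL$:
\[
 \infer[{\it Cut}]{\Gamma_1,\Gamma_2\seq\Delta}{\Gamma_1\seq\phi & \phi,\Gamma_2\seq\Delta}
\]
Consequently, every derivation in $\GSL+{\it Cut}$ can be transformed into a cutfree derivation of the same sequent.
\end{theorem}

\begin{proof}
The second statement follows from the first by removing topmost cuts one at a time. For the first, weakening allows us to assume that both premises have the same \emph{context} $\Gamma=\Gamma_1,\Gamma_2$.

Let $F$ be the finite set of subformulas of the formulas in the given cut. If the conclusion of an inference consists of formulas from $F$, then so do its premises, and all sequents below are of this kind. Keeping $F$ fixed, define
\[
 m(\Gamma)=\text{the number of boxed formulas in $F$ that do not occur in $\Gamma$}.
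\]
By (C1), $\Gamma\preceq\Gamma'$ implies $m(\Gamma')\le m(\Gamma)$. For all $\Gamma,\phi,\Delta$ over $F$ we turn derivations $\D_1$ of $\Gamma\seq\phi$ and $\D_2$ of $\Gamma,\phi\seq\Delta$ into a derivation of $\Gamma\seq\Delta$, by lexicographic induction on
\[
 \bigl(\,m(\Gamma),\ d(\phi),\ h(\D_1)+h(\D_2)\,\bigr).
\]
To \emph{cut} will mean to apply the induction hypothesis. In cases 1--3 every new context $\Gamma'$ satisfies $\Gamma\preceq\Gamma'$. The first component therefore does not increase, and only the other two have to be checked.

\medskip\noindent
1.\ \emph{$\D_1$ is an axiom or ends with a left rule.}
For $L\bot$, the sequent $\Gamma\seq\Delta$ is an axiom too. For ${\it At}$, the formula $\phi$ occurs in $\Gamma$, and we apply contraction to $\D_2$. For a left rule, consider any premise $\Gamma'\seq\phi$ other than the left premise of $L{\to}$. By (C2) and Lemma~\ref{lemmono}, the sequent $\Gamma',\phi\seq\Delta$ has a derivation of height at most $h(\D_2)$. A cut with a smaller sum of heights gives $\Gamma'\seq\Delta$. Now apply the same left rule, keeping the left premise unchanged in the case of $L{\to}$.

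\medskip\noindent
In the remaining cases $\D_1$ ends with a right rule or the modal rule. So $\phi$ is neither an atom nor $\bot$, and the last rule of $\D_1$ is the one for its main connective.

\medskip\noindent
2.\ \emph{$\D_2$ is an axiom, or ends with a nonmodal rule in which the cut occurrence of $\phi$ is not principal.}
If $\Gamma,\phi\seq\Delta$ is an axiom, then so is $\Gamma\seq\Delta$. Otherwise the premises have the form $\Gamma',\phi\seq\Delta'$, and the same rule infers $\Gamma\seq\Delta$ from the sequents $\Gamma'\seq\Delta'$. By (C2) and Lemma~\ref{lemmono}, each $\Gamma'\seq\phi$ has a derivation of height at most $h(\D_1)$. A cut with a smaller sum of heights gives $\Gamma'\seq\Delta'$, as required.

\medskip\noindent
3.\ \emph{$\D_2$ ends with a left rule in which the cut occurrence of $\phi$ is principal.}
We use the premises of the last inferences of $\D_1$ and $\D_2$.
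\begin{itemize}
\item If $\phi=\alpha\wedge\beta$, we have $\Gamma\seq\alpha$, $\Gamma\seq\beta$ and $\Gamma,\alpha,\beta\seq\Delta$. Weaken the second sequent by $\alpha$, then cut on $\beta$ and on $\alpha$.
\item If $\phi=\alpha_0\vee\alpha_1$, we have $\Gamma\seq\alpha_i$ and $\Gamma,\alpha_i\seq\Delta$ for some $i$. Cut on $\alpha_i$.
\item If $\phi=\alpha\to\beta$, we have $\Gamma,\alpha\seq\beta$, $\Gamma,\phi\seq\alpha$ and $\Gamma,\beta\seq\Delta$. Cutting $\D_1$ against the second sequent, with a smaller sum of heights, gives $\Gamma\seq\alpha$. A cut on $\alpha$ then gives $\Gamma\seq\beta$, and a cut on $\beta$ gives $\Gamma\seq\Delta$.
\end{itemize}
The cuts on proper subformulas of $\phi$ are allowed because they have lower degree.

\medskip\noindent
4.\ \emph{$\D_2$ ends with the modal rule.}
Then $\Delta$ consists of a formula $\Box\chi\in F$. If $\Box\chi$ occurs in $\Gamma$, use Lemma~\ref{lemid}. If it does not, put
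\[
 \Theta=\Gamma^+,\Box\chi .
\]
Then $m(\Theta)<m(\Gamma)$, so every cut over $F$ whose context includes $\Theta$ is allowed. By (M1) it suffices to derive $\Theta\seq\chi$. Weakening $\D_1$ gives $\Theta\seq\phi$, so by a cut on $\phi$ it suffices to derive $\Theta,\phi\seq\chi$.

If $\phi$ is not boxed, this is what \eqref{eqmodal} gives for $\D_2$. If $\phi=\Box\alpha$, then \eqref{eqmodal} gives $\Theta,\phi,\alpha\seq\chi$ for $\D_2$. In this case $\D_1$ also ends with the modal rule, so \eqref{eqmodal} gives $\Gamma^+,\phi\seq\alpha$, which we weaken to $\Theta,\phi\seq\alpha$. A cut on $\alpha$ gives $\Theta,\phi\seq\chi$, which completes the proof.
\end{proof}

Written as a tree, the reduction for a boxed cutformula in case 4 is
\[
 \infer[\RSL]{\Gamma\seq\Box\chi}{
  \infer[{\it Cut}]{\Theta\seq\chi}{
   \Theta\seq\Box\alpha &
   \infer[{\it Cut}]{\Theta,\Box\alpha\seq\chi}{
    \Theta,\Box\alpha\seq\alpha & \Theta,\Box\alpha,\alpha\seq\chi}}}
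\]
with shared contexts in both cuts. The lower cut has the same cutformula as the original one, and nothing is known about the height of its right premise once the upper cut has been removed. It is smaller only because $\Box\chi$ has entered its context.

\section{Other calculi}\label{secother}

\citet{GI20} also consider two variants of the modal rule, as well as the rule $\RGL$ of the calculus $\GGL$ for intuitionistic G\"odel-L\"ob logic \citep{GI21}. Here $\Sigma$ is arbitrary and no member of $\Pi$ is boxed:
\[
 \infer[\RSL^{4}]{\Pi,\Box\Gamma\seq\Box\chi}{\Pi,\boxdot\Gamma,\Box\chi\seq\chi}
 \qquad
 \infer[\RSL^{4a}]{\Sigma,\Box\Gamma\seq\Box\chi}{\Sigma,\boxdot\Gamma,\Box\chi\seq\chi}
 \qquad
 \infer[\RGL]{\Sigma,\Box\Gamma\seq\Box\chi}{\boxdot\Gamma,\Box\chi\seq\chi}
\]
The known cut-elimination theorems for these rules follow by the same argument.

\begin{corollary}
Theorem~\ref{thmcut} remains true if $\RSL$ is replaced by $\RSL^4$, $\RSL^{4a}$ or $\RGL$.
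\end{corollary}

\begin{proof}
The first two rules satisfy (M1) and (M2) and have the subformula property, and nothing else about the modal rule was used.

For $\RGL$, redefine $\Gamma^+$ as $\boxdot\Gamma_0$, where $\Box\Gamma_0$ consists of the boxed members of $\Gamma$. Then (M1), (M2) and (C1) hold again, so both lemmas and cases 1--3 are unchanged. In case 4 we still have $m(\Theta)<m(\Gamma)$, but $\Theta\seq\phi$ need not be a weakening of $\Gamma\seq\phi$. If $\phi$ is not boxed, that sequent is not needed, because \eqref{eqmodal} gives $\Theta\seq\chi$ directly. If $\phi=\Box\alpha$, it follows by $\RGL$ from $\boxdot\Gamma_0,\Box\alpha\seq\alpha$, which \eqref{eqmodal} gives for $\D_1$. The rest is as before.
\end{proof}

\section{Conclusion}

Cut-elimination for $\GSL$ has been obtained from Gentzen's reductions and one modal reduction with at most two cuts. The additional induction parameter depends on the context of a cut and not on the derivations of its premises, so there is no need to follow formula occurrences through a derivation or to check how a transformation of derivations affects it. The applications of the theorem in \citet{GI20}, such as the equivalence of $\GSL$ with ${\sf G4iSL}_\Box$ and with the Hilbert system for $\iSL$, use only its statement. They have not been reproved here, and they can be based on the present proof without change.

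\end{document}
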